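\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\rk}{\mathrm{rank}}

\title{Breaking the Factor-2 Maximin Share Barrier\\ for EF1 Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible chores among $n$ agents with additive costs, and ask for an allocation that is envy-free up to one chore (EF1) and also approximates every agent's maximin share (MMS). EF1 by itself implies a ratio of $2-1/n$. Much better ratios are known when EF1 is dropped, but to our knowledge it was not known whether EF1 is compatible, for all $n$, with any constant ratio below $2$.

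We prove that it is. Every instance has a complete EF1 allocation in which each agent's cost is at most $7/4$ of her MMS, and one can be computed in strongly polynomial time. The guarantee also holds for the anyprice share. The algorithm runs a picking sequence whose last round is decided by a matching. When no suitable matching exists, a Hall violator identifies chores to reserve and agents who should pick at half the usual rate. The algorithm uses cardinal information, and this is necessary: a deterministic EF1 algorithm that sees only rankings cannot improve on $2-1/n$.
\end{abstract}

\section{Introduction}

Suppose that a set $M$ of $m$ indivisible chores, such as shifts, teaching duties or household tasks, must be divided among $n$ agents with equal responsibilities and additive costs. Every chore has to be assigned. Exact envy-freeness and exact proportionality both fail already for a single chore, so fairness is judged by relaxations of these two requirements.

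\paragraph{Two kinds of fairness guarantees.}
An \emph{envy-based} guarantee compares an agent's bundle with the bundles of the others. The standard one is \emph{envy-freeness up to one chore} (EF1): any envy an agent has disappears once a suitable chore is dropped from her own bundle. EF1 allocations always exist \cite{ACIW22,BSV21}. The stronger notion EFX, in which dropping any one of her chores must suffice, can be unattainable for every $n\ge4$ \cite{HT26}.

A \emph{share-based} guarantee compares an agent's cost with a number that depends only on her own cost function. The standard one is the \emph{maximin share} (MMS) \cite{Bud11,ARSW17}, the least cost she can ensure by splitting the chores into $n$ bundles and taking the worst. It cannot always be met exactly \cite{ARSW17}, but it can be met within a factor of $13/11$ \cite{HS23}.

\paragraph{Asking for both.}
Neither kind of guarantee replaces the other. Consider identical agents, one chore of cost $1$, and many tiny chores of total cost $n-1$, so that the MMS is $1$. Splitting the tiny chores evenly and handing the large one to an arbitrary agent is EF1, yet that agent pays $2-1/n$. Conversely, if one chore costs more than all the others combined, then an MMS allocation may give that chore to one agent and all the rest to a second, leaving everybody else idle.

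For goods, this has led to a series of results that obtain both kinds of guarantees at once. For example, EF1 is compatible with $2/3$ of the MMS for additive valuations \cite{AR25}, and with a constant fraction of it for submodular valuations \cite{FF26}.

\paragraph{Limitations of existing results for chores.}
Every EF1 allocation of chores is a $(2-1/n)$-MMS allocation \cite{SCD21}, and the example above shows that this is tight. We know of no better ratio that has been shown to be compatible with EF1 for general $n$. Strengthening the envy requirement does not help by itself, since even EFX implies only the ratio $2n/(n+1)$ \cite{SCD21}.

The algorithms with the best MMS ratios \cite{BK20,HL21,HS23} begin by reducing to an instance in which all agents rank the chores identically \cite{BL16}. Undoing this reduction never raises an agent's own cost. It may, however, make another agent's bundle far cheaper in her eyes, so envy guarantees are lost. This leaves the following question.
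\begin{quote}
\emph{Is there a constant $\rho<2$ such that every instance with additive chores has an allocation that is both EF1 and $\rho$-MMS?}
\end{quote}

\subsection{Our Results}

We answer the question positively, for any number of agents and with an efficient algorithm.

\begin{theorem}\label{thm:main}
Consider $n$ agents with additive cost functions over a set of indivisible chores. There is a strongly polynomial-time algorithm that outputs a complete allocation $X$ such that:
\begin{enumerate}
\item \textbf{Envy guarantee:} $X$ is EF1.
\item \textbf{Share guarantee:} $c_i(X_i)\le\frac74\cdot\MMS_i$ for every agent $i$.
\end{enumerate}
\end{theorem}

The ratio is below $2-1/n$ for every $n\ge5$. Table~\ref{tab:comparison} compares it with earlier guarantees.

\begin{table}[H]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
Reference & MMS ratio & Guarantees EF1\\
\midrule
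Round robin \cite{ARSW17}, or any EF1 allocation \cite{SCD21} & $2-1/n$ & yes\\
Barman and Krishnamurthy \cite{BK20} & $4/3$ & no\\
Huang and Lu \cite{HL21} & $11/9$ & no\\
Huang and Segal-Halevi \cite{HS23} & $13/11$ & no\\
\midrule
Theorem~\ref{thm:main} & $7/4$ & yes\\
\bottomrule
\end{tabular}
\caption{Guarantees for $n$ agents with arbitrary additive costs.}
\label{tab:comparison}
\end{table}

\paragraph{Computation.}
The MMS is NP-hard to compute, and our algorithm never computes it. We prove the ratio $7/4$ against an explicit lower bound $\mu_i$, which is at most the \emph{chore share} of Feige and Huang \cite{FH23}. They show that the chore share is at most the anyprice share, so the same allocation is also within $7/4$ of every agent's anyprice share.

\paragraph{The role of cardinal information.}
Without EF1, the agents' rankings of the chores suffice for a constant ratio below $2$ \cite{ALW24,FH23}. With EF1 they do not.

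\begin{proposition}\label{prop:ordinal}
Fix $n\ge2$. A deterministic algorithm that receives only the agents' rankings and always outputs an EF1 allocation cannot guarantee $\rho$-MMS for any $\rho<2-1/n$.
\end{proposition}

\subsection{Our Techniques}

Let the agents take turns picking their cheapest remaining chore, and stop when $n$ chores are left. These \emph{leftover} chores can be handed out, one per agent, in any way at all, and the result is EF1. We therefore look for a matching in which nobody gets a leftover chore that is too expensive for her.

If there is no such matching, some agent may have to take an expensive chore, and she should then pick less often. Reduced picking rates are a known way to obtain share guarantees \cite{ALW24,FH23}. The obstacle here is envy, since an agent who finds that chore cheap sees only a colleague with too little work.

Hall's theorem resolves this. It provides a set $D$ of leftover chores such that fewer than $|D|$ agents can accept any chore of $D$. There is thus room to give \emph{all} of these agents the reduced rate, each with one chore of $D$. Every agent who keeps the full rate finds all of $D$ expensive, and this offsets the turns that the others skip. We reserve $D$ and run the picking sequence again. The new run may have entirely different leftovers, but reservations are never revoked, so the process ends.

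Two further points need care. The agents with reserved chores must be EF1 toward each other. For this they choose their reserved chores in one order and their other chores in the opposite order, a device also used in \cite{ACIW22,DFS23}. In addition, too many reduced-rate agents would overload everyone. We therefore limit how many chores an agent may refuse, according to her place in the picking order. This keeps the number of reduced-rate agents at most $2n/5$. An agent whom the limit forces to accept an expensive chore has many expensive chores, and we show that her picks are then cheap.

\subsection{Additional Related Work}

\paragraph{Envy-based fairness for chores.}
EF1 originates in the setting of goods \cite{LMMS04,Bud11}. For chores, Mahara \cite{Mah26} proved that it is compatible with Pareto optimality, and Garg and Murhekar \cite{GM26} proved that $2$-EFX allocations exist. The latter work also reassigns the expensive chores separately from the rest, starting from an allocation supported by market prices. Our algorithm uses no prices.

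\paragraph{Share-based fairness for chores.}
Besides the upper bounds in Table~\ref{tab:comparison}, it is known that no ratio below $44/43$ is possible, even for three agents \cite{FST21}. Handling together all the agents who accept some member of a set of bundles is an idea familiar from the lone-divider method and from envy-free matchings \cite{AS22}.

\paragraph{Simultaneous guarantees for goods.}
In addition to \cite{AR25,FF26}, envy-based guarantees have been combined with ordinal maximin shares \cite{ARe26}, and EF1 has been combined with epistemic EFX \cite{AFMMR26}. A common approach for goods is to meet the share guarantee with a partial allocation and then add the remaining goods, which cannot lower anyone's value. This is unavailable for chores, because the items added last may be the ones that break the share guarantee.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists open questions. Three numerical estimates are proved in Appendix~\ref{app:lemmas}, and Proposition~\ref{prop:ordinal} in Appendix~\ref{app:ordinal}.

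\section{Preliminaries}\label{sec:prelim}

\subsection{The Model and Notation}

The set of agents is $N=\{1,\dots,n\}$, and $M$ is a set of $m$ chores. Agent $i$ has a cost $c_i(g)\ge0$ for each chore $g$, and $c_i(B)=\sum_{g\in B}c_i(g)$ for $B\subseteq M$. An \emph{allocation} $X=(X_1,\dots,X_n)$ is a partition of $M$ into possibly empty bundles, where $X_i$ goes to agent $i$.

Each agent $i$ lists the chores in nonincreasing order of cost, with ties broken once and for all. We write $\rk_i(g)$ for the place of $g$ in this list, so rank $1$ is a most expensive chore. Let $a_{i,r}$ be her cost for the chore of rank $r$, with $a_{i,r}=0$ for $r>m$.

\subsection{Fairness Criteria}

\begin{definition}[EF1]
Agent $i$ is \emph{EF1 toward} agent $j$ in $X$ if $X_i=\emptyset$, or if $c_i(X_i\setminus\{g\})\le c_i(X_j)$ for some $g\in X_i$. The allocation is \emph{EF1} if this holds for all $i,j\in N$.
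\end{definition}

\begin{definition}[MMS]
The \emph{maximin share} of agent $i$ is
\[
\MMS_i=\min_{(B_1,\dots,B_n)}\ \max_{j}\ c_i(B_j),
\]
where the minimum ranges over partitions of $M$ into $n$ bundles. An allocation $X$ is \emph{$\rho$-MMS} if $c_i(X_i)\le\rho\cdot\MMS_i$ for every $i$.
\end{definition}

Our benchmark is
\[
\mu_i=\max\Bigl\{\frac{c_i(M)}{n},\ a_{i,1},\ 2a_{i,n+1}\Bigr\}.
\]
The chore share of \cite{FH23} is the same maximum with $a_{i,n}+a_{i,n+1}$ as its third term.

\begin{observation}\label{obs:mu}
For every agent $i$ we have $\mu_i\le\MMS_i$.
\end{observation}
\begin{proof}
In any partition into $n$ bundles, some bundle costs at least the average, and some bundle contains the chore of rank $1$. If $m>n$, some bundle also contains two of the $n+1$ most expensive chores.
\end{proof}

If $\mu_i=0$ for some $i$, then all her costs are zero, and giving her all the chores proves Theorem~\ref{thm:main}. If $m\le n$, then giving each agent at most one chore proves it. From now on we assume that $m>n$, and we scale each cost function so that $\mu_i=1$. Every agent $i$ then satisfies:
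\begin{enumerate}
\item[(N1)] $c_i(M)\le n$;
\item[(N2)] every chore costs her at most $1$;
\item[(N3)] at most $n$ chores cost her more than $1/2$.
\end{enumerate}
By Observation~\ref{obs:mu}, it suffices to find an EF1 allocation in which every agent pays at most $7/4$.

\section{EF1 and $7/4$-MMS for Any Number of Agents}\label{sec:main}

We first define the states that the algorithm maintains and derive Theorem~\ref{thm:main} from a lemma about a single iteration. We then describe an iteration and prove the lemma.

\subsection{Proof of Theorem~\ref{thm:main}}

A \emph{state} is a pair $(S,L)$ with $S\subseteq N$, $L\subseteq M$ and $|S|=|L|$. The chores in $L$ are \emph{reserved}, the agents in $S$ are \emph{holders}, and all other agents are \emph{regular}. We write
\[
s=|S|,\qquad q=n-s,\qquad T=2q+s=2n-s .
\]
The regular agents have \emph{indices} $1,\dots,q$, in increasing order of their names. The holders have indices $1,\dots,s$ in the same way.

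\begin{definition}[Forbidden chores and valid states]\label{def:valid}
A chore $g$ is \emph{forbidden} for the regular agent $i$ of index $k$ if
\[
c_i(g)>\frac34\qquad\text{and}\qquad \rk_i(g)\le\max\Bigl\{\frac{2n}{5},\ n-k\Bigr\}.
\]
Otherwise $g$ is \emph{allowed} for her. A state is \emph{valid} if $s\le 2n/5$ and every reserved chore is forbidden for every regular agent.
\end{definition}

\begin{lemma}\label{lem:main}
Given a valid state, Algorithm~\ref{alg:step} returns one of the following:
\begin{enumerate}
\item a valid state with strictly more holders;
\item an EF1 allocation $X$ with $c_i(X_i)\le7/4$ for every agent $i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The state $(\emptyset,\emptyset)$ is valid. Starting there, we apply Algorithm~\ref{alg:step} until it returns an allocation. A valid state has at most $2n/5$ holders, so by Lemma~\ref{lem:main} this takes at most $2n/5+1$ iterations, and the allocation has both required properties.

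Sorting the chores for all agents takes $O(nm\log m)$ operations. In one iteration each agent scans her sorted list a constant number of times, for $O(nm)$ operations in total. Augmenting paths find a perfect matching or a Hall violator in $O(n^3)$ operations. The total is $O(nm\log m+n^2m+n^4)$. After sorting and computing $\mu_i$, the costs enter only through the tests $c_i(g)>\frac34\mu_i$, so the algorithm is strongly polynomial.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Fix a valid state $(S,L)$, and call $M\setminus L$ the \emph{pool}. The agents pick from the pool until $q$ chores are left. We number the turns \emph{backwards}: turn $p$ is played when exactly $p$ chores remain in the pool. The turns are therefore $p=m-s,\dots,q+1$, and a smaller number means a later turn. For integers $t$ they are assigned as follows:
\begin{itemize}
\item the regular agent of index $k$ plays turns $q+k+tT$ for $t\ge0$, and turns $k+tT$ for $t\ge1$;
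\item the holder of index $\ell$ plays turns $2q+\ell+tT$ for $t\ge0$.
\end{itemize}
Each turn belongs to exactly one agent. In any $T$ consecutive turns, each regular agent plays twice and each holder plays once.

\begin{algorithm}[H]
\caption{One iteration}\label{alg:step}
\DontPrintSemicolon
\KwIn{A valid state $(S,L)$.}
\KwOut{An allocation, or a valid state with more holders.}
\For{$\ell=1,\dots,s$}{
  the holder of index $\ell$ takes her cheapest remaining chore of $L$; call it $h_\ell$\;
}
\For{$p=m-s$ \textbf{\upshape down to} $q+1$}{
  the agent who plays turn $p$ takes her cheapest remaining chore of the pool; call it $e_p$\;
}
Name the leftover chores $e_1,\dots,e_q$ in any order\;
Let $G$ be the bipartite graph joining each regular agent to the leftover chores allowed for her\;
\eIf{$G$ has no perfect matching}{
  find a set $D$ of leftover chores whose neighborhood $\Gamma(D)$ in $G$ has $|\Gamma(D)|<|D|$\;
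  choose a set $E$ of regular agents with $\Gamma(D)\subseteq E$ and $|E|=|D|$\;
  \KwRet the state $(S\cup E,\ L\cup D)$\;
}{
  give each regular agent her leftover chore in a perfect matching of $G$\;
  \KwRet the resulting allocation $X$\;
}
\end{algorithm}

By the \emph{picks} of an agent we mean the chores that she takes from the pool in her turns. They do not include her reserved chore or her leftover chore. The following observation is the only property of the picks that we use.

\begin{observation}\label{obs:pick}
If agent $i$ plays turn $p$, then $c_i(e_p)\le c_i(e_{p'})$ for every $1\le p'\le p$. Consequently, if $p_1<\dots<p_d$ are some of her turns and $p_0=0$, then
\[
c_i(M\setminus L)\ \ge\ \sum_{u=1}^{d}(p_u-p_{u-1})\,c_i(e_{p_u}).
\]
\end{observation}
\begin{proof}
The chores available at turn $p$ are $e_1,\dots,e_p$, and she takes a cheapest one. For the second claim, bound the cost of each $e_{p'}$ with $p_{u-1}<p'\le p_u$ from below by $c_i(e_{p_u})$.
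\end{proof}

\paragraph{Case 1: $G$ has no perfect matching.}
The set $D$ exists by Hall's theorem. The set $E$ exists because $|\Gamma(D)|<|D|\le q$. The new state has $s'=s+|D|>s$ holders, and we check that it is valid.

The number of regular agents outside $\Gamma(D)$ is at least
\[
q-|D|+1=n-s'+1\ge1 .
\]
Their indices are distinct positive integers, so one of them has index $k\ge n-s'+1$. All $s'$ chores of $L\cup D$ are forbidden for her: those in $L$ because the old state is valid, and those in $D$ because she is outside $\Gamma(D)$. By Definition~\ref{def:valid},
\[
s'\le\max\{2n/5,\ n-k\}.
\]
Since $n-k\le s'-1$, it follows that $s'\le2n/5$.

An agent who remains regular is outside $\Gamma(D)$, so all of $L\cup D$ is forbidden for her in the old state. Removing other agents from the regular set cannot increase her index, and a smaller index can only enlarge her forbidden set. Hence all of $L\cup D$ is forbidden for her in the new state, which is therefore valid.

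\paragraph{Case 2: $G$ has a perfect matching.}
Every chore is now assigned. Each holder has her picks and one reserved chore, and each regular agent has her picks and one allowed leftover chore.

Consider a regular agent $i$ of index $k$. Denote the costs of her picks by
\[
y_t=c_i(e_{q+k+tT})\quad(t\ge0),\qquad z_t=c_i(e_{k+tT})\quad(t\ge1),
\]
where a term is $0$ if its turn number exceeds $m-s$. By Observation~\ref{obs:pick},
\begin{equation}\label{eq:mono}
y_0\ge z_1\ge y_1\ge z_2\ge y_2\ge\cdots .
\end{equation}
Let $Y_i=\sum_t y_t$ and $Z_i=\sum_t z_t$, so that $P_i=Y_i+Z_i$ is the total cost of her picks. We need three estimates, which are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:half}
Every regular agent $i$ has $y_0\le1/2$ and $Y_i\le3/4$.
\end{lemma}

\begin{lemma}\label{lem:holder}
The picks of each holder cost her at most $3/4$ in total.
\end{lemma}

\begin{lemma}\label{lem:expensive}
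If a leftover chore $g$ is allowed for a regular agent $i$ and $c_i(g)>3/4$, then $c_i(g)+P_i\le7/4$.
\end{lemma}

\paragraph{The envy guarantee.}
There are four kinds of ordered pairs of agents. In each comparison we map picks of the first agent injectively to chores of the second agent that have smaller numbers. By Observation~\ref{obs:pick}, the first agent finds each image at least as costly as the pick mapped to it.

\begin{enumerate}
\item \textbf{Regular toward regular.} Let $i$ and $j$ have indices $k$ and $k'$. Map $e_{q+k}$ to the leftover chore of $j$. For $t\ge1$, map $e_{q+k+tT}$ to $e_{k'+tT}$, and map $e_{k+tT}$ to $e_{q+k'+(t-1)T}$. The last number is smaller than $k+tT$ because $q+k'\le 2q\le T$. The images are distinct chores of $X_j$, so $P_i\le c_i(X_j)$. Thus dropping her leftover chore removes any envy of $i$.

\item \textbf{Regular toward holder.} Let the regular agent $i$ have index $k$ and the holder $j$ have index $\ell$. For $t\ge1$, map $e_{k+tT}$ to $e_{2q+\ell+(t-1)T}$, which has a smaller number because $2q+\ell\le T$. Hence $Z_i\le c_i(X_j\setminus\{h_\ell\})$. The reserved chore $h_\ell$ is forbidden for $i$, so Lemma~\ref{lem:half} gives $Y_i\le3/4<c_i(h_\ell)$. Adding the two bounds, we again get $P_i\le c_i(X_j)$.

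\item \textbf{Holder toward regular.} Let the holder have index $\ell$ and the regular agent have index $k$. For $t\ge0$, map $e_{2q+\ell+tT}$ to $e_{q+k+tT}$. This covers all of the holder's picks, so dropping $h_\ell$ removes any envy.

\item \textbf{Holder toward holder.} Let $i$ and $j$ have indices $\ell\ne\ell'$.

If $\ell>\ell'$, map $e_{2q+\ell+tT}$ to $e_{2q+\ell'+tT}$ for $t\ge0$. Dropping $h_\ell$ removes any envy.

If $\ell<\ell'$, then $i$ chose from $L$ before $j$, so $c_i(h_\ell)\le c_i(h_{\ell'})$. Map $e_{2q+\ell+tT}$ to $e_{2q+\ell'+(t-1)T}$ for $t\ge1$. The only chore of $X_i$ not yet accounted for is $e_{2q+\ell}$, and dropping it removes any envy. If she has no picks, then $X_i$ is a single chore and there is nothing to prove.
\end{enumerate}
Therefore $X$ is EF1.

\paragraph{The share guarantee.}
A holder pays at most $1$ for her reserved chore, by (N2), and at most $3/4$ for her picks, by Lemma~\ref{lem:holder}.

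Let $i$ be regular, with leftover chore $g$. Comparisons 1 and 2 show that $P_i\le c_i(X_j)$ for every $j\ne i$, and the same clearly holds for $j=i$. Summing over $j$ gives $nP_i\le c_i(M)\le n$, so $P_i\le1$. If $c_i(g)\le3/4$, she pays at most $7/4$. Otherwise Lemma~\ref{lem:expensive} gives the same bound. This proves Lemma~\ref{lem:main}.\qed

\section{Conclusion}\label{sec:conclusion}

For additive chores and any number of agents, EF1 is compatible with an MMS ratio bounded away from $2$, and an allocation with both properties can be found by a short combinatorial algorithm.

We have not determined the best ratio. It lies between $44/43$ \cite{FST21} and $7/4$, and we do not know whether requiring EF1 raises it at all. An analysis that compares costs only with $\mu_i$ cannot go below $3/2$ for all $n$: with $2n+1$ chores of unit cost, some agent pays $3$, while $\mu_i=2+1/n$. Reaching $3/2$ is therefore a natural next target. It would also be interesting to extend the result to agents with unequal responsibilities, and to decide whether EF1 can be combined with epistemic EFX for additive chores, as it can for goods \cite{AFMMR26}.

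\begin{thebibliography}{AFMMR26}
\small

\bibitem[ACIW22]{ACIW22} H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh. Fair allocation of indivisible goods and chores. \emph{Autonomous Agents and Multi-Agent Systems}, 2022.

\bibitem[AFMMR26]{AFMMR26} H.~Akrami, U.~Feige, R.~Mahara, K.~Mehlhorn, and N.~Rathi. The power of share-based notions in proving envy-based fairness guarantees. arXiv:2602.11732, 2026.

\bibitem[ALW24]{ALW24} H.~Aziz, B.~Li, and X.~Wu. Approximate and strategyproof maximin share allocation of chores with ordinal preferences. \emph{Mathematical Programming}, 2024.

\bibitem[AR25]{AR25} H.~Akrami and N.~Rathi. Achieving maximin share and EFX/EF1 guarantees simultaneously. In \emph{AAAI}, 2025.

\bibitem[AR26]{ARe26} H.~Akrami and T.~Reichert. Simultaneous ordinal maximin share and envy-based guarantees. arXiv:2602.15566, 2026.

\bibitem[ARSW17]{ARSW17} H.~Aziz, G.~Rauchecker, G.~Schryen, and T.~Walsh. Algorithms for max-min share fair allocation of indivisible chores. In \emph{AAAI}, 2017.

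\bibitem[AS22]{AS22} E.~Aigner-Horev and E.~Segal-Halevi. Envy-free matchings in bipartite graphs and their applications to fair division. \emph{Information Sciences}, 587:164--187, 2022.

\bibitem[BK20]{BK20} S.~Barman and S.~K. Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 2020.

\bibitem[BL16]{BL16} S.~Bouveret and M.~Lema\^{\i}tre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems}, 2016.

\bibitem[BSV21]{BSV21} U.~Bhaskar, A.~R. Sricharan, and R.~Vaish. On approximate envy-freeness for indivisible chores and mixed resources. In \emph{APPROX}, 2021.

\bibitem[Bud11]{Bud11} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

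\bibitem[DFS23]{DFS23} A.~Dror, M.~Feldman, and E.~Segal-Halevi. On fair division under heterogeneous matroid constraints. \emph{Journal of Artificial Intelligence Research}, 2023.

\bibitem[FF26]{FF26} U.~Feige and A.~Fine. Simultaneous EF1 and approximate MMS allocations for submodular valuations. arXiv:2606.06451, 2026.

\bibitem[FH23]{FH23} U.~Feige and X.~Huang. On picking sequences for chores. In \emph{EC}, 2023.

\bibitem[FST21]{FST21} U.~Feige, A.~Sapir, and L.~Tauber. A tight negative example for MMS fair allocations. In \emph{WINE}, 2021.

\bibitem[GM26]{GM26} J.~Garg and A.~Murhekar. Existence of 2-EFX allocations of chores. In \emph{AAAI}, 2026.

\bibitem[HL21]{HL21} X.~Huang and P.~Lu. An algorithmic framework for approximating maximin share allocation of chores. In \emph{EC}, 2021.

\bibitem[HS23]{HS23} X.~Huang and E.~Segal-Halevi. A reduction from chores allocation to job scheduling. In \emph{EC}, 2023.

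\bibitem[HT26]{HT26} W.~He and B.~Tao. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.

\bibitem[LMMS04]{LMMS04} R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem[Mah26]{Mah26} R.~Mahara. Existence of fair and efficient allocation of indivisible chores. In \emph{SODA}, 2026.

\bibitem[SCD21]{SCD21} A.~Sun, B.~Chen, and X.~V. Doan. Connections between fairness criteria and efficiency for allocating indivisible chores. In \emph{AAMAS}, 2021.

\end{thebibliography}

\appendix

\section{Proofs of the Technical Lemmas}\label{app:lemmas}

Throughout this section the state is valid. Since $s\le2n/5$, we have
\begin{equation}\label{eq:params}
2q\ge\frac{6n}{5},\qquad T=n+q\ge\frac{8n}{5}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
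Let $i$ have index $k$. If she has no picks, both claims are trivial, so assume that she plays turn $q+k$.

Each of the $s$ reserved chores costs her more than $3/4$, and each of $e_1,\dots,e_{q+k}$ costs her at least $y_0$. These are $n+k>n$ distinct chores, so (N3) gives $y_0\le1/2$.

Apply Observation~\ref{obs:pick} to her turns of the form $q+k+tT$, and add the cost of $L$. By (N1),
\[
n\ \ge\ \frac34\,s+q\,y_0+T\,(Y_i-y_0).
\]
Since $T-q=n$ and $y_0\le1/2$,
\[
T\,Y_i\ \le\ n-\frac34\,s+n\,y_0\ \le\ \frac34\,(2n-s)\ =\ \frac34\,T .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
Let the holder have index $\ell$, and assume that she has at least one pick. Let $w$ be her cost for $e_{2q+\ell}$, and let $W$ be her cost for all her picks. The chores $e_1,\dots,e_{2q+\ell}$ each cost her at least $w$, and by \eqref{eq:params} there are more than $n$ of them. Hence $w\le1/2$, by (N3).

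Observation~\ref{obs:pick} and (N1) give $n\ge2q\,w+T\,(W-w)$. Since $T-2q=s\le2n/5$,
\[
W\ \le\ \frac{n+s\,w}{T}\ \le\ \frac{6n/5}{8n/5}\ =\ \frac34 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expensive}]
Let $i$ have index $k$, and write $c=c_i(g)$ and $r=\rk_i(g)$. By (N2) we have $c\le1$, so we may assume that she has at least one pick. The chore $g$ is allowed for her although $c>3/4$. Therefore
\begin{equation}\label{eq:rank}
r>\frac{2n}{5}\qquad\text{and}\qquad r>n-k .
\end{equation}
Her $r$ most expensive chores each cost at least $c>1/2$, so $r\le n$ by (N3).

\emph{A lower bound on $c_i(M)$.} We assign each chore a \emph{floor}, which is a lower bound on its cost to $i$. The $n+k$ chores in $L\cup\{e_1,\dots,e_{q+k}\}$ get the floor $y_0$. For the reserved chores this is a lower bound because $y_0\le1/2$, by Lemma~\ref{lem:half}. For the others it follows from Observation~\ref{obs:pick}. If $p<p'$ are consecutive turns of $i$, then $e_{p+1},\dots,e_{p'}$ get the floor $c_i(e_{p'})$, again justified by Observation~\ref{obs:pick}. All remaining chores get the floor $0$.

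The gaps between her turns alternate between $T-q=n$, ending at a pick of cost $z_t$, and $q$, ending at a pick of cost $y_t$. The floors therefore sum to
\[
(n+k)\,y_0+n\,Z_i+q\,(Y_i-y_0).
\]
By \eqref{eq:mono}, every floor is at most $y_0$. So each of her $r$ most expensive chores exceeds its floor by at least $c-y_0$, and (N1) gives
\begin{equation}\label{eq:mass}
n\ \ge\ r\,(c-y_0)+(n+k)\,y_0+n\,Z_i+q\,(Y_i-y_0).
\end{equation}

\emph{Simplifying the bound.} Let $Q=P_i-y_0=Z_i+(Y_i-y_0)$. By \eqref{eq:mono} we have $Z_i\ge Y_i-y_0$. Together with $n\ge q$ and \eqref{eq:params}, this gives
\[
n\,Z_i+q\,(Y_i-y_0)\ \ge\ \frac{n+q}{2}\,Q\ \ge\ \frac{4n}{5}\,Q .
\]
By \eqref{eq:rank} we also have $n+k\ge2n-r$. Substitute both bounds into \eqref{eq:mass} and divide by $n$. With $\theta=r/n\in[2/5,1]$, we obtain
\begin{equation}\label{eq:theta}
1\ \ge\ \theta\,c+2(1-\theta)\,y_0+\frac45\,Q .
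\end{equation}
The right-hand side is affine in $\theta$, so \eqref{eq:theta} also holds at one of the two endpoints of $[2/5,1]$.
\begin{itemize}
\item If it holds at $\theta=2/5$, then $1\ge\frac25c+\frac65y_0+\frac45Q\ge\frac25c+\frac45P_i$. Hence
\[
c+P_i\ \le\ \frac54+\frac c2\ \le\ \frac74 .
\]
\item If it holds at $\theta=1$, then $Q\le\frac54(1-c)$. Since $y_0\le1/2$,
\[
c+P_i\ =\ c+y_0+Q\ \le\ \frac74-\frac c4\ \le\ \frac74 .
\]
\end{itemize}
In both cases $c_i(g)+P_i\le7/4$.
\end{proof}

\section{Proof of Proposition~\ref{prop:ordinal}}\label{app:ordinal}

Let $k$ be a positive integer with $k\equiv1\pmod{n-1}$, so that $n-1$ divides $nk-1$. Take $m=nk$ chores, and let all agents report the same ranking. This ranking is consistent with every chore having cost $1$. Under those costs, an allocation is EF1 only if every bundle has exactly $k$ chores. The algorithm must therefore output such an allocation.

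The same ranking is also consistent with the top chore costing $1$ and every other chore costing $(n-1)/(nk-1)$. The other chores then split evenly into $n-1$ bundles of cost $1$, so every agent's MMS is $1$. The agent who receives the top chore pays
\[
1+\frac{(k-1)(n-1)}{nk-1},
\]
which tends to $2-1/n$ as $k$ grows.\qed

\end{document}
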